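\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\par\smallskip\noindent{\sl Step #1: #2.}}

\title[Isoperimetric sets for monomial weights]{Isoperimetric sets for monomial weights\\ in a half space of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize $\int_{\partial\Omega}y^\alpha$ among subsets of $\R^N_+=\{(x,y):y>0\}$ with given measure $\int_\Omega y^\beta$, where $\beta>-1$ and $\alpha-1<\beta\le N\alpha/(N-1)$. Under an explicit condition, which always holds for $N=2$, the minimizer is unique up to the invariances of the problem and is a cap resting on $\{y=0\}$. For $N\ge3$ some condition is necessary: for large $\alpha$ the minimizers detach from the boundary, and the threshold is $\beta-\alpha\sim\frac\pi2\sqrt{\alpha/(N-2)}$. On the line $\beta=N\alpha/(N-1)$ minimizers exist exactly up to a finite value of $\alpha$, beyond which the best constant is the Euclidean one. For certain exponents uniqueness fails.
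\end{abstract}
\maketitle

\section{Introduction}

When perimeter and volume in a half space carry the same weight $y^\alpha$, $\alpha\ge0$, the isoperimetric sets are half balls, see \cite{MS,BCM,CR,CRS,CGPRS}. For two different monomial weights, conditions for the validity of an isoperimetric inequality are given in \cite{Ca,AF}, but much less is known about optimal sets. Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP} found an explicit minimizer in the half plane for the weights $y^\alpha$, $y^\beta$ with $0\le\alpha<\beta+1$, $\beta\le2\alpha$. The case $\alpha=0>\beta$ corresponds to Grushin spaces. It was solved in the plane by Monti and Morbidelli \cite{MM}. In higher dimensions Franceschi and Monti \cite{FM} proved existence and symmetry and derived an equation for the profile.

Let $N\ge2$ and $\R^N_+=\{(x,y):x\in\R^{N-1},\,y>0\}$. For sets $\Omega$ of locally finite perimeter in $\R^N_+$ put
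$$
P_\alpha(\Omega)=\int_{\partial^*\Omega\cap\R^N_+}y^\alpha\,d\mathcal H^{N-1},\qquad A_\beta(\Omega)=\int_\Omega y^\beta\,dx\,dy .
$$
We study the problem
$$
{\bf(P)}\qquad \mu(\alpha,\beta):=\inf\left\{\frac{P_\alpha(\Omega)}{A_\beta(\Omega)^{q}}:\ 0<A_\beta(\Omega)<\infty\right\},\qquad q:=\frac{N-1+\alpha}{N+\beta},
$$
and assume throughout that
\begin{equation}\label{range}
\beta>-1,\qquad \alpha-1<\beta\le\frac{N\alpha}{N-1}.
\end{equation}
The quotient is invariant under dilations and horizontal translations. For a set of revolution $\Omega_f=\{|x|<f(y),\ y^-<y<y^+\}$ the Euler equation reads
\begin{equation}\label{euler}
\frac{(N-2)\,y^\alpha}{f\sqrt{1+\dot f^2}}-\frac{d}{dy}\,\frac{y^\alpha\dot f}{\sqrt{1+\dot f^2}}=\lambda y^\beta,\qquad\lambda>0,
\end{equation}
where $\dot f=df/dy$. We call $\Omega_f$ a {\sl standard cap} if $f>0$ solves \eqref{euler} on $(0,y^+)$ and
\begin{itemize}
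\item $f(y^+)=0$ and $\partial\Omega_f$ is smooth at $(0,y^+)$;
\item $0<f(0)<\infty$ and $y^\alpha\dot f/\sqrt{1+\dot f^2}\to0$ as $y\to0$;
\item $f/y$ has negative derivative and, if $\beta\le\alpha$, also $\dot f\le0$.
\end{itemize}
The natural extension of the planar theorem is the following statement.

\medskip\noindent{\bf(U)} {\sl There is exactly one standard cap $\Omega^\star$ with $y^+=1$. Up to null sets, the minimizers of {\bf(P)} are precisely the horizontal translates of its dilates.}

\begin{theorem}\label{T1}
Statement {\bf(U)} holds if
\begin{equation}\label{cond}
(N-1)(N-2)(\beta-\alpha)(\beta-\alpha+1)\le2(N-1+\alpha).
\end{equation}
In this case $\Omega^\star$ is convex if and only if $N=2$ or $\beta\le\alpha$. For $N=2$, with $\gamma=\beta+1-\alpha$ and the Beta function $B$,
\begin{equation}\label{plane}
f(y)=\int_y^1\frac{u^\gamma\,du}{\sqrt{1-u^{2\gamma}}},\qquad
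\mu(\alpha,\beta)=\Big[\frac{(\beta+1)(\beta+2)}{\alpha+1}\Big]^{q}\Big[\frac1\gamma B\Big(\frac{\alpha+1}{2\gamma},\frac12\Big)\Big]^{1-q}.
\end{equation}
\end{theorem}

For $N\ge3$, {\bf(U)} is false in part of the range \eqref{range}. Condition \eqref{cond} allows $\beta-\alpha$ to grow like $\sqrt\alpha$. This is the right order, and we determine the sharp constant.

\begin{theorem}\label{T2}
Let $N\ge3$, $0<\varepsilon<1$, and let $\alpha$ be large enough, depending on $N$ and $\varepsilon$.

\noindent{\bf(a)} If $\beta-\alpha\le(1-\varepsilon)\frac\pi2\sqrt{\alpha/(N-2)}$, then {\bf(U)} holds.

\noindent{\bf(b)} If $\beta-\alpha\ge(1+\varepsilon)\frac\pi2\sqrt{\alpha/(N-2)}$, then every minimizer has positive distance from $\{y=0\}$.
\end{theorem}

Let $\mu_0=N|B_1|^{1/N}$ be the Euclidean isoperimetric constant of $\R^N$.

\begin{theorem}\label{T3}
Let $N\ge3$.

\noindent{\bf(a)} If $\beta<N\alpha/(N-1)$, then {\bf(P)} has a minimizer.

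\noindent{\bf(b)} There is a number $\alpha_N$ with
$$\frac{2(N-1)}{N-2}<\alpha_N<\frac{3(N-1)}{N-2}$$
such that, for $\beta=N\alpha/(N-1)$, a minimizer exists if and only if $\alpha\le\alpha_N$. Along this line $\mu$ is strictly increasing for $0<\alpha\le\alpha_N$ and equals $\mu_0$ for $\alpha\ge\alpha_N$.

\noindent{\bf(c)} For some $(\alpha,\beta)$ there are two minimizers which are not related by a dilation and a horizontal translation.
\end{theorem}

\begin{remark}
{\bf(a)} Condition \eqref{cond} is automatic if $N=2$, if $\beta\le\alpha$, or if $\alpha\le2(N-1)/(N-2)$. So Theorem \ref{T1} contains the main theorem of \cite{ABCMP}, to which \eqref{plane} is due for $\alpha\ge0$. In the plane it adds the range $-\frac12<\alpha<0$ and the equality cases, including those on the line $\beta=2\alpha$.

\noindent{\bf(b)} For $\beta>-1$ nothing is lost by \eqref{range}. Distant unit balls give $\mu=0$ if $\beta>N\alpha/(N-1)$, and wide cylinders give $\mu=0$ if $\beta<\alpha-1$. For $\beta=\alpha-1$ one has $\mu=\alpha$, which is not attained; compare \cite{ABCMP,AF}.

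\noindent{\bf(c)} For $N\ge3$ the set $\Omega^\star$ is characterized by \eqref{euler} and is not given in closed form. We do not determine the exact value of $\alpha_N$, the exact range of {\bf(U)} for bounded $\alpha$, or the number of detached minimizers.
\end{remark}

The planar argument of \cite{ABCMP} rests on a first integral of \eqref{euler}, which is not available for $N\ge3$. We use scale invariant variables instead, in which the equation becomes an order preserving system. Theorem \ref{T1} is proved in Section 2, and Theorems \ref{T2} and \ref{T3} in Section 3.

\section{Isoperimetric inequality in the upper half space}

We write
$$
n=N-1,\quad \delta=\beta-\alpha,\quad\gamma=\delta+1,\quad \ell=\alpha-n\delta,\quad m=(n-1)\delta,\quad M=m+\ell=\alpha-\delta .
$$
By \eqref{range}, $\gamma>0$, $\ell\ge0$, $\alpha>-1$ and $0<q<1$. We call $\ell=0$ the {\sl critical case}; there small balls give $\mu\le\mu_0$. The volume of the unit ball of $\R^n$ is $V_n$.

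Let $S(\Omega)$ be the Schwarz symmetrization of $\Omega$ with respect to $x$. We call $\Omega$ {\sl symmetric} if $\Omega=S(\Omega)$. We use two facts from \cite[Theorems 1.1, 1.2]{BCF}. First, $S$ does not increase the Euclidean perimeter in $\R^n\times B$ for any Borel set $B$, so $P_\alpha(S(\Omega))\le P_\alpha(\Omega)$. Second, if equality holds for an open interval $B$ on which the radius of $S(\Omega)$ is positive and $C^1$, then $\Omega$ is a horizontal translate of $S(\Omega)$ over $B$.

The first lemma is a standard concentration-compactness alternative.

\begin{lemma}\label{Lcomp}
The function $\mu$ is positive and continuous on the set \eqref{range}. Let $(\alpha_j,\beta_j)\to(\alpha,\beta)$ in this set, and let $\Omega_j$ be symmetric with $A_{\beta_j}(\Omega_j)=1$ and $P_{\alpha_j}(\Omega_j)-\mu(\alpha_j,\beta_j)\to0$. Along a subsequence, $A_{\beta_j}(\Omega_j\cap\{y<T\})\to A_\beta(\Omega\cap\{y<T\})$ for all $T$, where either

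\noindent{\rm(i)} $\Omega$ is a symmetric minimizer with $A_\beta(\Omega)=1$, or

\noindent{\rm(ii)} $\Omega=\emptyset$, $\ell=0$ and $\mu(\alpha,\beta)=\mu_0$.

\noindent Case {\rm(ii)} does not occur if the radii $f_j$ of $\Omega_j$ are such that $f_j/y$ is nonincreasing on a fixed half line $(T_0,\infty)$.
\end{lemma}

\begin{proof}
For a symmetric set with radius $f$ put $v=V_nf^n$. Both $\int y^\alpha|Dv|$ and $\int_{\{v>0\}} y^\alpha v^{(n-1)/n}dy$ are at most $CP_\alpha$. Truncating $v$ from above, and making it zero for large $y$ and constant for small $y$, we see that in {\bf(P)} it suffices to use bounded sets which are cylindrical near $y=0$. Hence $\mu$ is upper semicontinuous.

Let $A_\beta=1$ and $P_\alpha\le C$. Comparing $v(y)$ with its mean on $(y,2y)$ gives $y^\alpha v\le C$ for $y\ge1$. It follows that $v\le C\max\{1,y^{-\alpha}\}$ for $y\le1$. Moreover
\begin{equation}\label{tail}
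\int_T^\infty y^\beta v\,dy\le C\sup_{y\ge T}\,y^{-\ell/n}(y^\alpha v)^{1/n}.
\end{equation}
The constants are locally uniform in $(\alpha,\beta)$. By BV compactness and dominated convergence we obtain a limit $\Omega$ with the stated convergence. Put $a=A_\beta(\Omega)\le1$. If $\ell>0$, then $a=1$ by \eqref{tail}. If $f_j/y$ is nonincreasing on $(T_0,\infty)$, integration over $(y/2,y)$ gives $y^{\alpha_j}v_j\le Cy^{-\gamma_j}$ for $y\ge2T_0$, and again $a=1$. When $a=1$, lower semicontinuity of the perimeter gives (i) and the convergence of $\mu(\alpha_j,\beta_j)$.

Let $\ell=0$. For $F\subset\{y>T\}$, $T\ge1$, the Sobolev inequality applied to $y^{n\beta_j/N}\chi_F$ yields
$$\mu_0A_{\beta_j}(F)^{n/N}\le P_{\alpha_j}(F)+|\beta_j|T^{-\gamma_j}A_{\beta_j}(F).$$
Cut $\Omega_j$ at a height in $(T,2T)$ where $y^{\alpha_j}v_j\le CT^{-\gamma_j}$, and apply this to the upper part. Letting $j\to\infty$ and then $T\to\infty$, we get
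$$\mu\ge\liminf_j\mu(\alpha_j,\beta_j)\ge P_\alpha(\Omega)+\mu_0(1-a)^q\ge\mu a^q+\mu_0(1-a)^q\ge\mu .$$
So $a=1$, or $a=0$ and $\mu=\mu_0$. In either case $\mu>0$.
\end{proof}

Write the outer normal of $\Omega_f$ as $(s\,x/|x|,\,c)$, where $s=\sin\theta$, $c=\cos\theta$, $0<\theta<\pi$, and put $p=s/f$. Then $\dot f=-c/s$, and \eqref{euler} becomes
\begin{equation}\label{eulerc}
\frac{d}{dy}(y^\alpha c)=\lambda y^\beta-(n-1)y^\alpha p .
\end{equation}
A {\sl pole} is a point of the axis in $\R^N_+$ at which $\partial\Omega_f$ is smooth. A {\sl profile} is a positive solution $f$ of \eqref{euler} on $(y^-,y^+)$ with a pole at $y^+$ and one of the following two properties. Either $y^->0$ and there is a pole at $y^-$; then we speak of a {\sl bubble}. Or $y^-=0$ and $y^\alpha c\to0$ as $y\to0$. In the latter case
\begin{equation}\label{int}
c=\bar\lambda y^\gamma-(n-1)y^{-\alpha}\int_0^yu^\alpha p(u)\,du,\qquad\bar\lambda:=\frac\lambda{\beta+1}.
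\end{equation}
Thus $\dot f\ge-Cy^\gamma$ near $0$, so $f$ has bounded variation and a finite limit $f(0)$. We speak of a {\sl cap} if $f(0)>0$ and of a {\sl cone} if $f(0)=0$.

\begin{lemma}\label{Lreg}
Every minimizer is a horizontal translate of $\Omega_f$ for some profile $f$. If $\delta\le0$, then $\Omega_f$ is a standard cap.
\end{lemma}

\begin{proof}
Let $\Omega$ be a symmetric minimizer. It minimizes $P_\alpha-\mu A_\beta^q$, so locally in $\R^N_+$ it is an almost minimizer of the Euclidean perimeter. For such sets the singular set has dimension at most $N-8$, the tangent cones are minimizing, and points with a flat tangent cone are regular \cite{Ta}. By symmetry, singular points can only lie on the axis. A rotationally symmetric minimal cone is a horizontal hyperplane, so there are none. Hence $\Sigma=\partial\Omega\cap\R^N_+$ is analytic, and its mean curvature $H$ (the sum of the principal curvatures) satisfies
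\begin{equation}\label{H}
H+\alpha\nu_y/y-\lambda y^\delta=0,\qquad\lambda=qP_\alpha(\Omega)/A_\beta(\Omega).
\end{equation}

The radial component of $\nu$ is nonnegative. If it vanished off the axis, so would the curvature of the generating curve. By uniqueness for ordinary differential equations $\Sigma$ would then contain a hyperplane, which is impossible. Since $q<1$, no horizontal hyperplane splits $\Omega$ into two parts with additive perimeter. Therefore $\Omega=\Omega_f$ with $f>0$ analytic, and each endpoint $y^\pm\in(0,\infty)$ is a pole.

For $y\ge1$ we have $|H|\le Cy^\delta$. By the monotonicity formula, a ball of radius $y^{-\delta}/2$ centred on $\Sigma$ at height $y\ge2$ contains weighted area at least $y^\ell/C$. Hence $y^+<\infty$.

If $\delta\le0$, then $\dot f\le0$ and $y^-=0$ by Lemma A (Appendix). The condition $y^\alpha c\to0$ is trivial for $\alpha>0$. For $\alpha\le0$ we have $\delta\le0$, and we use
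$$\frac d{dy}(f^ny^\alpha c)=\lambda y^\beta f^n-y^\alpha f^{n-1}\frac{n-1+c^2}{s}.$$
The right side has integral zero, by stationarity under the variation $f\mapsto(1+\varepsilon)f$. So $f^ny^\alpha c\to0$, and $y^\alpha c\to0$ because $f$ is nonincreasing.

Finally, if $\Omega$ is any minimizer, then so is $S(\Omega)$, and the equality case of \cite{BCF} applies.
\end{proof}

\begin{lemma}\label{Lplane}
If $N=2$ and $\delta>0$, there are no bubbles.
\end{lemma}

\begin{proof}
By \eqref{eulerc}, $c=\bar\lambda y^\gamma+c_0y^{-\alpha}$, and $c(y^-)=-1$ forces $c_0<0$. So $k=\dot c>0$, and we may use $c\in[-1,1]$ as the variable. We have $\frac12\,d(k^2)/dc=\ddot c=\alpha\gamma c/y^2-\ell k/y$. Since $y$ increases with $c$, integration gives $k(c)<k(-c)$ for $c>0$. This leads to the contradiction
\[
0=-\int_{y^-}^{y^+}\dot f\,dy=\int_0^1\frac c{\sqrt{1-c^2}}\Big(\frac1{k(c)}-\frac1{k(-c)}\Big)dc>0.\qedhere
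\]
\end{proof}

From now on let $n\ge2$, until the proof of Theorem \ref{T1}. We follow a profile downwards from its upper pole. A prime denotes $d/d\sigma$, where $\sigma=-\log y$, and the words ``before'' and ``after'' refer to $\sigma$. Define the scale invariant quantities
$$
t=\frac fy,\qquad\omega=t\cot\theta,\qquad\varrho=\frac{\omega}{t^2}=\frac{f'}f,\qquad\xi=1-t\theta',\qquad\zeta=1-\xi-\gamma\omega .
$$
The principal curvatures of $\partial\Omega_f$ are $p$ and $(1-\xi)p$. The definitions give
\begin{gather}
t'=t(1+\varrho)=t+\cot\theta,\qquad t''=t'-\frac{1-\xi}{ts^2},\qquad p'=-\varrho\xi p,\label{t}\\
\omega'=\omega-1+\xi(1+\varrho\omega),\qquad\text{where }1+\varrho\omega=s^{-2}>0.\label{om}
\end{gather}
Equation \eqref{eulerc} reads
\begin{equation}\label{psi}
\psi:=n-\xi+\alpha\omega=\lambda y^\delta/p>0 .
\end{equation}
Hence $\psi'=(\varrho\xi-\delta)\psi$, and therefore
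\begin{gather}
\xi'=\varrho\xi(\xi-n)+\alpha\gamma\omega+M\xi-\ell,\label{xi}\\
\zeta'=\varrho\xi(n-1+\zeta)+(\alpha+1)\zeta-m,\label{ze}\\
W'=y^Mf^np\,(\alpha\gamma\omega-\ell),\qquad\text{where }W:=y^Mf^np\,\xi .\label{W}
\end{gather}

\begin{lemma}\label{Lends}
{\rm(i)} At a pole $y^\pm$, $\omega$ has a finite limit $\omega^\pm$ with $\pm\omega^\pm>0$, and
\begin{equation}\label{pole}
(n+2)\,\xi/t^2\to\alpha\gamma-\ell/\omega^\pm .
\end{equation}
A profile is determined by $y^+$ and $\omega^+$.

\noindent{\rm(ii)} On a cap, $\omega,\xi=O(1+y^\delta)$ and $\zeta\to m/(\alpha+1)$ as $y\to0$. If $\delta>0$, then $\omega\to-\frac{n-1}{\alpha+1}$ and $\xi\to\frac{n+\alpha}{\alpha+1}$.

\noindent{\rm(iii)} Let $\delta>0$. On a cone for which $t$ is monotone near $y=0$, we have $\varrho\to-1$, $\xi\to1$ and $t\to t_*:=\sqrt{(n-1)/\alpha}$.
\end{lemma}

\begin{proof}
(i) Near a pole the surface is a graph $y=g(|x|)$ with $g$ even and analytic. By \eqref{H}, its Taylor series is determined by $g(0)$ and $\lambda$. If the second derivative of $g$ vanished at $0$, then $g$ would be constant. So $\omega^\pm$ is finite and nonzero, and $\lambda(y^+)^\gamma=\alpha+n/\omega^+$. The function $\xi$ is even in $|x|$ and vanishes at the pole, so \eqref{pole} follows from \eqref{xi}.

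(ii) By \eqref{int}, $c\to0$ and $p\to1/f(0)$. Now use $\omega=c/(yp)$, \eqref{int}, \eqref{psi} and
\begin{equation}\label{zint}
n-1+\zeta=\psi-(\beta+1)\omega=\frac{(n-1)(\beta+1)}{p\,y^{\alpha+1}}\int_0^yu^\alpha p(u)\,du .
\end{equation}

(iii) Suppose $t\uparrow\infty$. Then \eqref{int} gives $-\frac{n-1}{\alpha t}\le c\le\bar\lambda y^\gamma$ near $0$. Hence $f\dot f\le Cy$ and $f\le Cy$, a contradiction. So $t$ has a finite limit $t_\infty$, and $t'=t+\cot\theta$ is absolutely integrable near $\sigma=\infty$. The derivative
$$c'=-s(1-\xi)/t=\alpha c+(n-1)s/t-\lambda y^\gamma$$
is bounded below, so $\cot\theta\to-t_\infty$. Then $c'$ has a limit in $(-\infty,\infty]$, which must be $0$. This gives the assertions.
\end{proof}

On a standard cap $\tau=\log t$ increases from $-\infty$ to $\infty$. Put
$$A=\frac{\omega}{\omega+t^2},\qquad Q=\xi^2-(n+M)\xi+\ell+\alpha\gamma t^2 .$$
For fixed $t$, $A$ is increasing in $\omega>-t^2$. In the variable $\tau$ we have
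\begin{equation}\label{sys}
\omega_\tau=(1-A)\big(\omega-1+\xi(1+\omega^2/t^2)\big),\qquad\xi_\tau=AQ+M\xi-\ell .
\end{equation}
The next proof follows the pattern of Kamke's comparison theorem for cooperative systems.

\begin{lemma}\label{Luniq}
Let $\delta\le0$, or let $\delta>0$ and $Q\ge0$ on every standard cap. Then there is at most one standard cap with $y^+=1$. If $\delta\le0$, it is convex.
\end{lemma}

\begin{proof}
Take two standard caps with $\omega_1^+>\omega_2^+$. Let $\Delta$ denote differences at equal $\tau$, the first minus the second.

{\sl Case $\delta>0$.} We have $(\Delta\xi)_\tau=(A_1-A_2)Q_1+b\,\Delta\xi$, where $b=A_2(\xi_1+\xi_2-n-M)+M$. As $\tau\to-\infty$, $b\to-n$ and $\Delta\xi\to0$. So $\Delta\xi\ge0$ as long as $\Delta\omega\ge0$. Since $\omega_\tau$ is increasing in $\xi$, we get $\Delta\omega>0$ and $\Delta\xi\ge0$ for all $\tau$. As $\tau\to\infty$, \eqref{sys} then gives $(\Delta\omega)_\tau\ge(1+o(1))\Delta\omega$. But $\Delta\omega\to0$ by Lemma \ref{Lends}.

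{\sl Case $\delta\le0$.} Here $\omega\ge0$. We claim that $\xi\le0$ on every standard cap. For $\alpha\le0$ this follows from \eqref{W}, since $W$ vanishes at the pole. Let $\alpha>0$ and suppose that $\xi>0$ somewhere. Then at some point $W>0$ and $W'>0$, that is, $\xi>0$ and $\omega>\ell/(\alpha\gamma)\ge1$. By \eqref{om} and \eqref{W} these inequalities persist, and $\omega'\ge\omega-1$. So $\omega\ge1/(Cy)$ for small $y$, contrary to Lemma \ref{Lends}(ii).

Thus the cap is convex and $p'\ge0$. By \eqref{zint}, $n-1+\zeta>0$ and $E:=(\alpha+1)\zeta-m\ge0$. We have $\zeta_\tau=A\xi(n-1+\zeta)+(1-A)E$ and $\Delta\xi=-\Delta\zeta-\gamma\Delta\omega$. Hence, as long as $\Delta\omega\ge0$,
$$(\Delta\zeta)_\tau\le b\,\Delta\zeta,\qquad b=A_2(\xi_2-n+1-\zeta_1)+(1-A_2)(\alpha+1).$$
Initially $\Delta\zeta<0$, and for fixed $\omega$ the derivative $\omega_\tau$ is decreasing in $\zeta$. So $\Delta\omega>0>\Delta\zeta$ for all $\tau$. By Lemma \ref{Lends}(ii), $b\to\alpha+1>0$ and $\Delta\zeta\to0$ as $\tau\to\infty$, a contradiction.
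\end{proof}

For any profile let $I$ be the maximal interval, starting at the upper pole, on which $t'>0$, that is, $\varrho>-1$. If $I$ ends at an interior point, then $\varrho=-1$ there, and $\xi\le1$ by \eqref{t}.

\begin{lemma}\label{Lmain}
Let $\delta>0$ and assume \eqref{cond}. Then every profile is a standard cap, on which $Q>0$ and $\omega$ changes sign exactly once.
\end{lemma}

\begin{proof}
Put $\kappa=m/(n+\alpha)$ and $k=n\gamma\kappa$. Condition \eqref{cond} says that $k\le2$. In particular $\kappa\delta<\kappa\gamma\le2/n\le1$. Let
\begin{gather*}
z=\delta\gamma t^2,\qquad\eta=\zeta-\kappa\xi=1-\gamma\omega-(1+\kappa)\xi,\\
Q^*=nz-\xi(n+2-\xi),\qquad D=(2-k)\xi+\ell\eta .
\end{gather*}
Since $k+\ell\kappa=m$ and $\varrho z=\delta\gamma\omega$, equations \eqref{xi} and \eqref{ze} give
\begin{gather}
\xi'=\varrho Q^*+2(1+\varrho)\xi-D,\label{xi2}\\
\eta'=(\varrho\xi+\alpha+1)\eta+(n-1+n\kappa)\varrho\xi-\kappa\gamma\psi .\label{eta}
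\end{gather}

\step{1}{A barrier} Let $X=\min\{\xi,(1-\gamma\omega)/(1+\kappa)\}$, so that $X=\xi$ exactly when $\eta\ge0$. Let $\phi(X)=X(n+2-X)$ for $X\le\frac{n+2}2$, continued as a constant for larger $X$. We claim that
\begin{equation}\label{bar}
\phi(X)<nz\quad\text{on }I.
\end{equation}
Consider a point of $I$ at which either $\phi(X)=nz$, or $\phi(X)\ge nz$ and $\omega>0$. We show that $\phi(X)/z$ has negative one-sided derivatives there. We have $X>0$, $z'=2(1+\varrho)z$ and $X\,d\phi/dX<\phi$. So it suffices to prove $X'\le2(1+\varrho)X$ when $X<\frac{n+2}2$.

On the branch $X=\xi$ this follows from \eqref{xi2}. On the other branch $X\le\xi$ and $1-X=\gamma\omega+\kappa X$, so \eqref{om} gives
$$(1+\kappa)X'\le\gamma\kappa X+\varrho(z-\gamma\omega X).$$
If $\omega>0$, use $z\le(n+2)X/n\le2X$. If $\omega\le0$, then $nz=\phi(X)$, and
$$z-\gamma\omega X=X\big[\tfrac2n+(1+\kappa-\tfrac1n)X\big]\ge\gamma\kappa X,$$
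so $(1+\kappa)X'\le\gamma\kappa(1+\varrho)X$. The required bound follows in both cases.

At the upper pole $\limsup\phi(X)/(nz)\le1$. Indeed, if $\gamma\omega^+>1$, then $X<0$ near the pole. Otherwise use \eqref{pole} and $\alpha\gamma-\ell/\omega^+\le n\delta\gamma$. Hence \eqref{bar} holds near the pole, where $\omega>0$, and then on all of $I$. In particular, $X<z$ wherever $X\le1$.

\step{2}{$\eta'<0$ at every zero of $\eta$ in $I$} At such a zero $X=\xi$. If $\varrho\xi\le0$, the claim follows from \eqref{eta}. Otherwise $\omega>0$ and $0<\xi<1$, so $\xi<z$ and $\varrho\xi<\delta\gamma\omega$. Since $\delta(n-1+n\kappa)=\kappa(n\gamma+\alpha)$,
$$\eta'<\kappa\gamma(n\gamma\omega-n+\xi)=\kappa\gamma\xi(1-n-n\kappa)<0 .$$

\step{3}{$\eta>0$ on $I$} By Step 2 it suffices to look at the end of $I$. Suppose first that the profile is a cap and $I$ is its whole interval. Then $\eta$ is bounded and, near the end, $\varrho\xi<0$ and $\eta'<(\alpha+1+o(1))\eta$. Thus $\eta>0$ there.

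In all other cases $\varrho=-1$ and $\xi\le1$ at the end of $I$, for a cone possibly as limits. If $\eta\le0$ there, then $X\le1$ and $X\le z$. So $1+\gamma t^2=(1+\kappa)X\le1+\kappa\delta\gamma t^2$, which is false.

Thus $\eta>0$, $X=\xi$ and $Q^*>0$ on $I$. Where $\omega\ge0$ in $I$ we have $\xi<1$. So by \eqref{om}, $\omega$ has exactly one zero $\sigma_0$ in $I$.

\step{4}{$I$ is the whole interval} Suppose that $I$ ends at an interior point $\sigma_1$. Let $J=(\sigma_0,\sigma_2)$ be the maximal interval on which $\omega<0$ and $\eta>0$. It contains $\sigma_1$. We compare the arc before $\sigma_0$ (index $+$) with the arc $J$ (index $-$), both as functions of $r=f\le f(\sigma_0)$. By \eqref{xi2}, $w=\xi/(nz)$ satisfies
$$r\frac{dw}{dr}=1-(n+2)w+nzw^2-\frac D{nz\varrho}.$$
On both arcs $D\ge0$ where $w\ge0$. Moreover $\varrho_+>0>\varrho_-$ and $z_->z_+$. Put $\bar w=\max\{w_+,0\}$. Almost everywhere on $\{w_->0\}$,
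\begin{equation}\label{ric}
r\frac d{dr}(w_--\bar w)>\big[nz_+(w_-+\bar w)-(n+2)\big](w_--\bar w).
\end{equation}
If $w_->\bar w$ somewhere, this would persist up to $r=f(\sigma_0)$, where $w_-=w_+$. Hence $w_-\le\bar w$. On the upper arc $Q^*>0$ and $\xi<1$, so $\bar w<1/(n+1)$. Thus $(n+1)\xi<nz$ on $J$.

By \eqref{xi2} it follows that $\xi'<0$ at every point of $J$ where $\xi=1$ and $\varrho\le-1$. If $\xi(\sigma_1)=1$, then $t'=t''=0>t'''$ at $\sigma_1$, which is impossible because $t'>0$ on $I$. So $\xi(\sigma_1)<1$. By \eqref{t}, the inequalities $\xi<1$, $t'<0$, $t''<0$ now hold on all of $(\sigma_1,\sigma_2)$. There $\omega<-t^2$ and $\eta>\gamma t^2-\kappa\xi\ge(1-\kappa\delta)\gamma t^2$. Therefore $J$ extends to the end of the profile. As $t$ is positive, decreasing and concave, $\sigma_2<\infty$, so the profile is a bubble.

By \eqref{pole}, $w_->0$ near $r=0$. Multiply \eqref{ric} by its integrating factor, which behaves like $r^{n+2}$, and integrate from $r=0$. This gives $w_->\bar w$ for small $r$, a contradiction.

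\step{5}{Conclusion} By \eqref{xi2},
$$(Q^*)'=\big[2(1+\varrho)-\varrho(n+2-2\xi)\big]Q^*+2(1+\varrho)\xi^2+(n+2-2\xi)D .$$
On a cone, Lemma \ref{Lends}(iii) would give $(Q^*)'\ge(n+o(1))Q^*$ as $\sigma\to\infty$, although $Q^*$ is positive and bounded. So the profile is a standard cap. Finally
$$Q=\big[\xi^2-(n+k)\xi+nz\big]+\ell\big[\eta+\gamma(\omega+t^2)\big]>0,$$
because the first bracket is positive for $\xi\le0$ and at least $Q^*$ for $\xi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $N=2$, Lemmas \ref{Lreg} and \ref{Lplane} show that the profile of a minimizer has $y^-=0$. If $y^+=1$, then \eqref{int} gives $c=y^\gamma$ and $\lambda=\beta+1$. This is the convex set in \eqref{plane}, and it is the only standard cap. The value of $\mu$ follows from $P_\alpha=2\int_0^1y^\alpha(1-y^{2\gamma})^{-1/2}dy$ and $\lambda A_\beta=qP_\alpha$.

For $N\ge3$, every minimizer is a translate of a standard cap by Lemmas \ref{Lreg} and \ref{Lmain}. This cap is unique up to dilation by Lemma \ref{Luniq}. It is convex for $\delta\le0$. For $\delta>0$ it is not, since $\xi>1$ near $y=0$.

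It remains to prove existence. For $\ell>0$ use Lemma \ref{Lcomp}. For $\ell=0$ take $\beta_j\uparrow\beta$. Then \eqref{cond} holds for $(\alpha,\beta_j)$, so the corresponding symmetric minimizers are standard caps. The last assertion of Lemma \ref{Lcomp} applies.
\end{proof}

\section{Detachment and the critical case}

In this section $n\ge2$. The first lemma uses the familiar fact that a stable hypersurface has Morse index at most one.

\begin{lemma}\label{Lstab}
Let $\alpha>2$ and $\delta>0$, and let $f$ be the profile of a minimizer. Then $t'\le0$ after $I$. The function $\omega$ has exactly one zero $\sigma_0$, where it changes sign. In particular, a cap is standard, and Lemma \ref{Lends}{\rm(iii)} applies to a cone.
\end{lemma}

\begin{proof}
Let $L$ be the linearization of the left side of \eqref{H} under normal variations of $\Sigma$. It is the sum of $-y^{-\alpha}\operatorname{div}_\Sigma(y^\alpha\nabla\,\cdot\,)$ and a potential. By minimality, its quadratic form $\mathcal I$ is nonnegative on compactly supported Lipschitz functions $\varphi$ with $\int_\Sigma y^\beta\varphi=0$. Vertical translations and dilations give
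$$Lc=-\alpha c/y^2-\lambda\delta y^{\delta-1},\qquad L(fs+yc)=-\gamma\lambda y^\delta ,$$
and $fs+yc=yst'$.

Let $\varphi$ be one of these two bounded functions, and let $G$ be a component of $\{\varphi>0\}$. Then $\varphi L\varphi<0$ on $G$. Let $\chi$ be a cutoff which rises from $0$ to $1$ on $\varepsilon<y<2\varepsilon$. We have
$$\mathcal I(\varphi\chi 1_G)=\int_Gy^\alpha\big(\chi^2\varphi L\varphi+\varphi^2|\nabla\chi|^2\big).$$
Since $\mathcal H^n(\Sigma)<\infty$, the last term contributes $O(\varepsilon^{\alpha-2})$. So the form is negative for small $\varepsilon$. Two components would give a combination with mean zero and $\mathcal I<0$. Hence $\{t'>0\}$ and $\{\omega>0\}$ are intervals starting at the upper pole.

By Lemma \ref{Lends}, $\omega<0$ near the lower end. A zero of $\omega$ after the first one would be a local maximum. There $\xi=1$ and $\omega''=\xi'=m>0$ by \eqref{om} and \eqref{xi}, which is impossible.
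\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\/{\rm(a)}]
By Theorem \ref{T1} we may assume $0<\delta\le(1-\varepsilon)\pi/(2t_*)$. As $\alpha\to\infty$ we then have $b:=\ell/\alpha\to1$, $m/\alpha\to0$ and $\ell/\gamma\to\infty$, uniformly in $\delta$. Minimizers exist by Lemma \ref{Lcomp}. Take the profile of one of them.

\step{1}{A lower bound for $t(\sigma_0)$} The region $\{\xi\le0,\ \gamma\omega\le b\}$ is forward invariant by \eqref{om} and \eqref{W}. Near the lower end $\xi>0$, so the profile never enters it. In particular $\gamma\omega^+\ge b$, by \eqref{pole}. Let $(\sigma_*,\sigma_0)$ be the maximal interval on which $0<\gamma\omega<b$. Then $\gamma\omega(\sigma_*)=b$, where $\sigma_*$ may be the pole.

On this interval $\xi>0$, so $\zeta<1$ and $s/t=py$ decreases. At $\sigma_*$ we have $s/t=c/\omega\le\gamma/b$. Hence $\gamma\omega\ge bc$ and $-c'\le\gamma/b$ on the interval, and so $\sigma_0-\sigma\ge bc/\gamma$. By \eqref{ze}, $\zeta'\ge(\alpha+1)\zeta-m$ where $\zeta\ge0$. Therefore
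$$\zeta\le\frac m{\alpha+1}+e^{-(\alpha+1)(\sigma_0-\sigma)}\le\frac m\alpha+e^{-\ell c/\gamma}.$$
Fix $\theta_1<\pi/2$. As long as $\theta\le\theta_1$ we obtain
$$\theta'=(\zeta+\gamma\omega)/t\le(1+o(1))\gamma\omega/t\le(1+o(1))\gamma t'.$$
At $\sigma_*$ we have $\theta\le\tan\theta=\gamma t/b$. Thus $\gamma t(\sigma_0)\ge\pi/2-o(1)$, and
\begin{equation}\label{low}
t(\sigma_0)\ge\big((1-\varepsilon)^{-1}-o(1)\big)t_* .
\end{equation}

\step{2}{The profile is a cap} Suppose that $f(y^-)=0$. On the lower arc $\dot f>0$. Since $f\dot f=-y\omega$ and $1-\xi=-f\dot\theta$, inequality \eqref{psi} gives
$$\frac d{dy}\Big[\frac\alpha2f^2-\frac{n-1}2y^2-yf(\pi-\theta)\Big]\le-(\pi-\theta)\frac d{dy}(yf)\le0 .$$
So $\alpha t^2\le n-1+\pi t$ at $\sigma_0$. This gives $t(\sigma_0)\le(1+o(1))t_*$, contrary to \eqref{low}. By Lemma \ref{Lstab} the profile is a standard cap.

\step{3}{Uniqueness} By Lemma \ref{Luniq} it suffices to show $Q\ge0$ on any standard cap. The region $\{\xi\ge n,\ \omega>0\}$ is forward invariant by \eqref{om} and \eqref{xi}, so the cap avoids it. Together with \eqref{psi} this gives $\xi<n$ everywhere. At a zero of $Q$, \eqref{sys} yields
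$$Q_\tau=\Phi(\xi):=2(M-1)\xi^2-\big[(M-2)(n+M)+2\ell\big]\xi+\ell(n+M-2).$$
For large $\alpha$ we have $M\ge3n+2$. Then $\Phi$ is strictly decreasing for $\xi\le n$, and on the curve $\{Q=0,\ \xi<n\}$, $\xi$ is strictly increasing in $t$. Moreover $Q>0$ near both ends of the cap. If $Q<0$ somewhere, there are zeros $\tau_1<\tau_2$ of $Q$ with $\Phi(\xi(\tau_1))\le0\le\Phi(\xi(\tau_2))$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\/{\rm(b)}]
Put $R=\pi/(2\delta)$, so that $t_*\ge(1+\varepsilon)R$. Suppose that for a sequence $\alpha\to\infty$ the profile of a minimizer has $y^-=0$. By Lemmas \ref{Lstab} and \ref{Lends}, $\sup_It\ge t_*$, and $t\ge t_*$ after $I$. Also $\zeta>0$ near the end of $I$: its limit there is $m/(\alpha+1)$ for a cap, and at least $\gamma t^2$ for a cone.

Let $\sigma_1$ be the last zero of $\zeta$ in $I$, or the pole if there is none. At such a zero $\zeta'\ge0$, so \eqref{ze} gives $\omega(1-\gamma\omega)\ge\delta t^2$. Hence $\theta<\pi/2$ and $t\le sc/\delta\le\theta/\delta$. Thus
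$$F:=t+\gamma^{-1}\arcsin c_+,\qquad c_+=\max\{c,0\},$$
is less than $R$ at $\sigma_1$. So $F=R$ at some later point of $I$. After a dilation this point has height $y=1$. There $t\ge R-\pi/(2\gamma)=R/\gamma$. Hence $t\ge R/\gamma$ for all $y\le1$, and \eqref{int} gives
$$\bar\lambda\le1+\frac{(n-1)\gamma}{\alpha R}\le1+\gamma .$$
On $I\cap\{y\le1\}$ we have $(cy^{-\gamma})'=-y^{-\gamma}s\zeta/t<0$. So $c\le c_+(1)y^\gamma$, and
$$f(y)\le f(1)+\int_0^1\frac{c_+(1)u^{\gamma-1}\,du}{\sqrt{1-c_+(1)^2u^{2\gamma}}}=R .$$
Thus $t\le R/y$ there, and $I$ contains all heights in $(\frac1{1+\varepsilon},1]$.

Fix $\frac1{1+\varepsilon}<y_1<y_2<1$. On $[y_1,y_2]$ we have $-R/y\le-t<c\le y_2^\gamma$, so $s\to1$ uniformly. Evaluating \eqref{int} at $y_2$ gives
$$-\frac R{y_2}\le(1+\gamma)y_2^\gamma-(1-o(1))\frac{(n-1)y_1}{\alpha R}.$$
Since $(1+\gamma)y_2^\gamma=o(R)$, it follows that $y_1y_2t_*^2\le(1+o(1))R^2$. This contradicts $y_1y_2(1+\varepsilon)^2>1$.
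\end{proof}

We turn to the critical case. Put $g(\alpha)=\mu(\alpha,N\alpha/n)$. Here $M=m=(n-1)\alpha/n$. If $\alpha>0$, then on the profile of a minimizer $\omega$ changes sign exactly once, by Lemma \ref{Lmain} for $m\le2$ and by Lemma \ref{Lstab} for $m>2$. As $W$ vanishes at both ends, \eqref{W} gives
\begin{equation}\label{poh}
\xi>0\qquad\text{and}\qquad\int_{y^-}^{y^+}y^{m-2}f^nc\,dy=0 .
\end{equation}

\begin{lemma}\label{Lmon}
If $g(\alpha_1)$ is attained and $0<\alpha_0<\alpha_1$, then $g(\alpha_0)<g(\alpha_1)$.
\end{lemma}

\begin{proof}
In the variables $u=y^\gamma/\gamma$ and $\rho=y^\delta f$ we have
$$A_\beta=V_n\int\rho^n\,du,\qquad P_\alpha=nV_n\int\rho^{n-1}\sqrt{1+(\rho_u-a\rho/u)^2}\,du,\qquad a=\frac\alpha{n+\alpha}.$$
Keep the function $\rho(u)$ of a minimizer fixed and vary $a$. Let $y_0$ be the height at which $c$ changes sign. By \eqref{poh},
$$\frac{\partial P_\alpha}{\partial a}=nV_n\gamma\int y^{\alpha-1}f^nc\,dy=nV_n\gamma\int(y^\gamma-y_0^\gamma)y^{m-2}f^nc\,dy>0 .$$
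So $g<g(\alpha_1)$ immediately to the left of $\alpha_1$. The minimum of $g$ on $[\alpha_0,\alpha_1]$ is therefore below $g(\alpha_1)\le\mu_0$. By Lemma \ref{Lcomp}, {\bf(P)} has a minimizer at any point where this minimum is taken. By the same argument that point must be $\alpha_0$.
\end{proof}

\begin{lemma}\label{Lcrit}
Let $\ell=0$ and $m>2$, and suppose that a minimizer exists. Then $m<3$, and its profile satisfies
$$\sup t^2\ge\min\Big\{t_*^2,\ \frac{4(m-2)}{m\alpha\gamma}\Big\}.$$
\end{lemma}

\begin{proof}
Put $T=\alpha\gamma t^2$ and $U=\xi^2/T$.

\step{1}{$U>(m-2)/m$ somewhere on the lower arc} On both arcs $Z=y^m\xi$, as a function of $r=f$, satisfies
$$r\frac{dZ}{dr}=G(r,y,Z):=Z^2y^{-m}-nZ+\alpha\gamma r^2y^{m-2}.$$
The function $y\,\partial_yG$ is strictly increasing in $y$, and on the profile it equals $y^m((m-2)T-m\xi^2)$. If the claim were false, then $G(r,y_-,Z_-)<G(r,y_+,Z_-)$, where $\pm$ refer to the upper and the lower arc. Hence
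$$r\frac d{dr}(Z_+-Z_-)>\big[(Z_++Z_-)y_+^{-m}-n\big](Z_+-Z_-).$$
At the lower end $Z_-\to0$, while $Z_+\ge0$. If that end has $r=0$, the bracket tends to $-n$ there. In either case integration gives $Z_+>Z_-$ at $r=f(\sigma_0)$, which is absurd.

\step{2}{$m<3$} Suppose $m\ge3$. At the lower end $U$ tends to $0$ for bubbles and caps, and to $1/(n-1+m)\le1/4$ for cones. By \eqref{xi},
$$\frac{U'}{2U}=m-1+\varrho(\xi-n-1+\xi/U).$$
Consider a point of the lower arc where $U=1/3$. By \eqref{psi}, $0<-\varrho<\gamma(n-\xi)/(3\xi^2)$. Hence $U'>0$ if $4\xi\le n+1$. Otherwise
$$\frac{U'}{2U}>m-1-\frac{\gamma(n-\xi)(4\xi-n-1)}{3\xi^2}\ge m-1-\frac{\gamma(3n-1)^2}{12n(n+1)}>0 .$$
The last inequality follows from $\gamma/(m-1)\le\frac{n+2}{2(n-1)}$ and $(n+2)(3n-1)^2<24n(n^2-1)$. So $U$ can only cross $1/3$ upwards. Therefore $U<1/3\le(m-2)/m$ on the whole lower arc, contrary to Step 1.

\step{3}{The lower bound} For caps and cones $\sup t\ge t_*$. On the lower arc of a bubble $0<\xi<n$, and $w=\xi/T$ satisfies
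$$r\frac{dw}{dr}=1-(n+2-\xi)w+\frac{(m-2)w}\varrho\le1-2w,\qquad w(0)=\frac1{n+2}.$$
So $w\le1/2$ and $U\le T/4$. Now apply Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) This is contained in Lemma \ref{Lcomp}.

(b) Let $\alpha_N=\sup\{\alpha>0:g(\alpha)<\mu_0\}$. By Lemma B (Appendix) and the continuity of $g$, $\alpha_N>2n/(n-1)$. By Lemmas \ref{Lcomp} and \ref{Lcrit}, $\alpha_N\le3n/(n-1)$. Clearly $g=\mu_0$ on $[\alpha_N,\infty)$. Lemmas \ref{Lcomp} and \ref{Lmon} show that $g$ is attained and strictly increasing on $(0,\alpha_N)$, and is not attained beyond $\alpha_N$. Theorem \ref{T1} gives existence for $\alpha\le0$.

It remains to treat $\alpha=\alpha_N$. Fix $\alpha_1\in(2n/(n-1),\alpha_N)$, and consider all critical symmetric minimizers with $A_\beta=1$ and $\alpha\in[\alpha_1,\alpha_N]$. By Lemma \ref{Lstab}, $f/y$ is decreasing above the height $y_*$ at which $I$ ends. If $y_*>0$, then $t$ is maximal there, so $t(y_*)\ge1/C$ by Lemma \ref{Lcrit}. Since $y^\alpha f^n\le C$ for $y\ge1$, the heights $y_*$ are bounded. Let $\alpha\uparrow\alpha_N$. The last assertion of Lemma \ref{Lcomp} yields a minimizer for $\alpha_N$. By Lemma \ref{Lcrit}, $\alpha_N<3n/(n-1)$.

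(c) By the bound on $y_*$ and \eqref{tail}, there is $T$ such that $a(\Omega):=A_\beta(\Omega\cap\{y<T\})>3/4$ for all the minimizers just considered. Fix $\alpha_2>\alpha_N$. Let $\alpha\in[\alpha_1,\alpha_2]$ and $\beta=N\alpha/n-\varepsilon$. For small $\varepsilon>0$, Lemma \ref{Lcomp} and (b) show that every symmetric minimizer with $A_\beta=1$ has $a\ge2/3$ or $a\le1/3$. Only the first case occurs at $\alpha_1$, and only the second at $\alpha_2$.

Fix such an $\varepsilon$. The sets of $\alpha$ at which the first, respectively the second, case occurs are closed, again by Lemma \ref{Lcomp}. They are nonempty and cover $[\alpha_1,\alpha_2]$, so they meet. At a common point there are two different symmetric minimizers with $A_\beta=1$.
\end{proof}

\section{Applications}

\subsection{Weighted Cheeger sets}
Let $h_{\alpha,\beta}(\Omega)$ be the infimum of $P_\alpha(E)/A_\beta(E)$ over $E\subset\Omega$ with $A_\beta(E)>0$. Assume {\bf(U)}, and let $\Omega^\bigstar$ be the dilate of $\Omega^\star$ with $A_\beta(\Omega^\bigstar)=A_\beta(\Omega)\in(0,\infty)$. Since $q<1$, every such $E$ satisfies $P_\alpha(E)/A_\beta(E)\ge\mu A_\beta(\Omega)^{q-1}$. Hence the planar estimate of \cite{ABCMP} extends to $\R^N_+$:
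$$h_{\alpha,\beta}(\Omega)\ge h_{\alpha,\beta}(\Omega^\bigstar)=P_\alpha(\Omega^\bigstar)/A_\beta(\Omega^\bigstar).$$

\subsection{Grushin spaces}
Consider $\R\times\R^n$ with the vector fields $\partial_u$ and $|u|^a\partial_{x_i}$, $a>0$. Isoperimetric sets for the associated perimeter and Lebesgue measure exist and are even in $u$ \cite[Theorem 1.2]{FM}. The substitution $y=u|u|^a/(a+1)$ turns this perimeter into the Euclidean one, and the measure into a multiple of $|y|^{-a/(a+1)}dx\,dy$ \cite[Section 2.3]{FM}. So the upper half of an isoperimetric set solves {\bf(P)} with $\alpha=0$ and $\beta=-a/(a+1)$. By Theorem \ref{T1}, the Grushin isoperimetric set is unique up to dilations and translations in $x$, for every $n\ge1$.

\section{Appendix}

The construction in the first lemma is related to the rearrangements in \cite{MM,FM}.

\begin{lemmaA}
Let $\delta\le0$. If $\Omega_f$ is a minimizer with $f$ smooth and positive on $(y^-,y^+)$, $y^+<\infty$ and $f(y^+)=0$, then $\dot f\le0$.
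\end{lemmaA}

\begin{proof}
Suppose not. The functions $h_1=y^\alpha f^{n-1}$ and $h_2=y^\alpha|d(f^n)/dy|$ are integrable. We construct a curve $(R(y),Y(y))$, $y^-<y<y^+$, with $Y(y^-)=0$, $R(y^+)=0$ and
\begin{equation}\label{comp}
Y^\alpha R^{n-1}\dot Y=h_1,\qquad Y^\alpha|d(R^n)/dy|\le h_2,\qquad Y^\delta R\ge y^\delta f,
\end{equation}
where the last inequality is strict on an interval. The set with radius $R$ at height $Y$ then has perimeter at most $P_\alpha(\Omega_f)$. Its measure $V_n\int Y^\delta R\,h_1\,dy$ exceeds $A_\beta(\Omega_f)$, and it is finite because $R$ will be bounded, or $Y^\alpha R^n$ bounded with $\alpha\ge0$. This contradicts minimality.

If $\alpha\ge0$, take $R(y)=\max_{[y,y^+]}f$ and $Y^{\alpha+1}=(\alpha+1)\int_{y^-}^yh_1R^{1-n}$. Then $Y\le y$, and \eqref{comp} holds. Also $Y^\alpha R^n\le\sup y^\alpha f^n<\infty$.

If $\alpha<0$, put $b=-n\alpha/(n+\alpha)>0$, $u=\frac n{n+\alpha}Y^{1+\alpha/n}$ and $\rho=Y^{\alpha/n}R$. The first two relations in \eqref{comp} hold with equality if
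$$u=\int_{y^-}^yh_1\rho^{1-n},\qquad\rho^n=\int_y^{y^+}\Big(h_2+\frac{bh_1\rho}u\Big).$$
The original curve $\bar u=\frac n{n+\alpha}y^{1+\alpha/n}$, $\rho_0=y^{\alpha/n}f$ satisfies the same equations, with $\bar u-\bar u(y^-)$ on the left of the first and $-y^\alpha d(f^n)/dy$ in place of $h_2$. Define
$$u_j=\int_{y^-}^yh_1\rho_j^{1-n},\qquad\rho_{j+1}^n=\int_y^{y^+}\Big(h_2+\frac{bh_1\rho_j}{u_j}\Big).$$
Then $u_0\le\bar u$ and $\rho_1\ge\rho_0$, with strict inequality on an interval. By induction $u_j$ is nonincreasing and $\rho_j$ is nondecreasing in $j$.

From $\rho_j^n\le\|h_2\|_1+b\int_y^{y^+}\rho_j^n\,\dot u_j/u_j$ and Gronwall's lemma we get $\rho_j^n\le Cu_j^{-b}$. Hence $\dot u_j\ge h_1u_j^{b(n-1)/n}/C$. As $\alpha>-1$, the exponent $b(n-1)/n$ is less than $1$. So $u_j$ is bounded below, uniformly in $j$, on compact subsets of $(y^-,y^+]$. The monotone limits $u,\rho$ solve the system. Finally, $R^n$ is a multiple of $\rho^nu^b$ and so is bounded, $Y\le y$, and $Y^\delta R=Y^{-\ell/n}\rho\ge y^{-\ell/n}\rho_0=y^\delta f$.
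\end{proof}

The last lemma is a local test of the kind used by Aubin for the Yamabe problem.

\begin{lemmaB}
If $N\ge3$, $\alpha=\frac{2(N-1)}{N-2}$ and $\beta=\frac{2N}{N-2}$, then $\mu(\alpha,\beta)<\mu_0$.
\end{lemmaB}

\begin{proof}
Let $b=1/(N-2)$ and $D=1+2bz_N+b^2|z|^2$. The M\"obius map $\Psi(z)=e_N+(z+b|z|^2e_N)/D$ has conformal factor $1/D$. For a small neighbourhood $F$ of $0$,
$$P_\alpha(\Psi(F))=\int_{\partial F}u^\alpha,\qquad A_\beta(\Psi(F))=\int_Fu^\beta,\qquad u=D^{-(N-2)/2}\Psi_N .$$
The function $u$ is harmonic, and $u=1+h+O(|z|^3)$ with $h=\frac b2(|z|^2-Nz_N^2)$. The remainder has zero spherical means.

Let $F$ be bounded by the radial graph $|z|=\varepsilon(1+k\varepsilon^2h(z/|z|))$, where $k\in\R$. Let $K>0$ be the mean of $h^2$ on the unit sphere. The mean of the squared tangential gradient of $h$ is $2NK$. Up to errors $O(\varepsilon^5)$,
\begin{align*}
\frac{P_\alpha}{|\partial B_\varepsilon|}&=1+\varepsilon^4K\Big[\frac{\alpha(\alpha-1)}2+\alpha(n+2)k+\Big(\frac{n(n-1)}2+N\Big)k^2\Big],\\
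\frac{A_\beta}{|B_\varepsilon|}&=1+\varepsilon^4K\Big[\frac{\beta(\beta-1)N}{2(N+4)}+N\beta k+\frac{Nn}2k^2\Big].
\end{align*}
Therefore
$$\frac{P_\alpha}{\mu_0A_\beta^{n/N}}=1+\varepsilon^4K\Big[\frac{\alpha N}{(N-2)(N+4)}+\alpha k+\frac{N+1}2k^2\Big]+O(\varepsilon^5).$$
For $k=-\alpha/(N+1)$ the bracket equals $-2\alpha/((N+1)(N+4))<0$.
\end{proof}

\end{document}
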